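\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{latexsym}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\OK}{{\mathcal{O}_K}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\hhat}{\widehat{h}_E}
\newcommand{\nn}{\lfloor n^2/4 \rfloor}
\newcommand{\length}{\operatorname{length}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
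\newcommand{\Proj}{\operatorname{Proj}}

\newenvironment{Proof}{\par\noindent{\sc Proof:}}%
                      {\hspace*{\fill}\nobreak$\Box$\par\medskip}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Example}[Proposition]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Height bounds for coverings of every degree]%
{Height bounds for coverings of elliptic curves in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compare the height of a rational point on an $n$-covering of an elliptic
curve with the height of its image, for every $n \ge 2$. At a finite place
we find the best possible bound for the local contribution of an integral
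model. For minimal models we give an exact formula in terms of a root
lattice, and the exact maximum for each Kodaira symbol. Over $\Q$ we deduce
an identity between the two heights, and bounds depending only on $n$ and the
elliptic curve that hold for all minimised and reduced $n$-coverings.
\end{abstract}

\maketitle

\renewcommand{\arraystretch}{1.3}
\renewcommand{\theenumi}{\roman{enumi}}

\section{Introduction}

Suppose that $\pi : C \to E$ is an everywhere locally soluble $n$-covering
of an elliptic curve over a number field, where $n \ge 2$. By a theorem of
Cassels~\cite{Cassels} there is a line bundle $L$ of degree $n$ on $C$ such
that $\pi P$ is the class of $\OO(nP) \otimes L^{-1}$. A basis for the sections
of $L$ gives a map $C \to \PP^{n-1}$, and so a logarithmic height $h$ on $C$.
If $h_E$ is the height of the $x$-coordinate on $E$ then
\begin{equation}
\label{diff}
h(P) - \frac{1}{2n} h_E(\pi P)
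\end{equation}
is bounded. The same is true with $h_E$ replaced by the canonical height
$\hhat = h_E + O(1)$. The size of the bounds decides how far one must search
on $C$ to find a point of given height on $E$.

For $n=2,3,4$, Fisher and Sills~\cite{FS} write~\eqref{diff} as a sum of local
terms. The term at a finite place $v$ is measured by an integer $\alpha$,
which they call a Tamagawa distance. Let $\Delta_E$ be the minimal discriminant
of $E$. An integral model for $C$ has a discriminant $\Delta$, with
$v(\Delta) = v(\Delta_E) + 12 \ell$ where $\ell \ge 0$ is the level. They prove
in \cite[Theorem 4.13]{FS} that $\alpha$ is at most $\frac12 v(\Delta)$,
$v(\Delta)$ or $2 v(\Delta)$ according as $n=2$, $3$ or $4$, and report
evidence that these bounds are best possible. They also characterise
geometrically the points with $\alpha = 0$, and suggest in
\cite[Remark 3.9]{FS} that this has an analogue for larger $n$. Their proofs
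use the classical invariant theory of each of the three degrees.

We treat all $n \ge 2$ together, in all residue characteristics.
In Sections~\ref{sec:cov}, \ref{sec:ht} and~\ref{sec:red} we
\begin{itemize}
\item extend the geometric criterion for $\alpha=0$ to every degree
(Theorem~\ref{thm:geom}),
\item compute $\alpha$ for every minimal model, and its largest value for each
Kodaira symbol (Theorems~\ref{thm:formula} and~\ref{thm:table}),
\item prove for all integral models the bound
\begin{equation}
\label{main}
0 \le \alpha \le \tfrac12 \nn \, v(\Delta_E) + n^2 \ell,
\end{equation}
and show that it is attained for every $n$ and $\ell$ (Theorem~\ref{thm:bound}), and
\item evaluate the contribution of the infinite place of $\Q$, and bound it
for all minimal and reduced models (Theorems~\ref{thm:identity}
and~\ref{thm:uniform}).
\end{itemize}
For $n=2,3,4$ the bound~\eqref{main} lowers the coefficient of the level from
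$6,12,24$ to $4,9,16$, and confirms that the bounds in~\cite{FS} are sharp at
level $0$. Theorem~\ref{thm:uniform} implies that on every minimal and reduced
$n$-covering of $E/\Q$ we have
\begin{equation}
\label{global}
-\frac{n}{12} \log|\Delta_E| - B \le h(P) - \frac{1}{2n} \hhat(\pi P)
\le \frac{n}{8} \sum_{p^2 \mid \Delta_E} v_p(\Delta_E) \log p + B
\end{equation}
for all $P \in C(\Q)$. Here
$B = \frac{n^2+2}{24n} \log^+ |j_E| + c\, n \log n$, where $j_E$ is the
$j$-invariant, $\log^+ = \max(0,\log)$ and $c$ is an absolute constant. In
particular, if $\Delta_E$ is square-free then the upper bound depends only on
$n$ and the real number $|j_E|$. In~\cite{FS} the infinite place is instead
handled by a numerical calculation for each model. We have not computed $c$, and
we do not claim that the coefficients in~\eqref{global} are all best possible.

Several of our ingredients come from earlier work. Minimisation and reduction
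are treated in \cite{CFS} for $n \le 4$ and in \cite{min5} for $n=5$.
Radi\v{c}evi\'{c}~\cite{Rad} defines models of higher degree using free
resolutions, and proves a minimisation theorem for them. The relation between
minimal models and the minimal regular model is due to Sadek
\cite{Sadek1}, \cite{Sadek2} for $n \le 4$, following work of Liu for $n=2$, and to
Fisher and Sadek~\cite{FSadek} for $n=5$. Our use of root lattices is modelled
on the formula for the height pairing on an elliptic surface~\cite{Shioda}.
In Section~\ref{sec:red} we use a form of the bracket of Feigin and
Odesskii~\cite{FO}, written with a Szeg\H{o} kernel as in \cite{HP}. It is
closely related to the matrix $\Omega$ of Fisher~\cite{jac}; see \cite{Pol}.
The idea of estimating this matrix by $q$-expansions, and then applying the
geometry of numbers, is used in \cite{Rad} to bound the discriminant of a field
over which $C$ has a point. We use it to bound the ratios of successive minima.

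\subsection{Genus one models}
\label{sec:g1m}
All ground fields $K$ have characteristic $0$. Rather than work with equations
we keep only the data that they determine.

\begin{Definition}
A {\em model of degree $n \ge 2$} over $K$ is a tuple
$\Phi = (C,L,x_1,\ldots,x_n,\omega)$, where $C$ is a smooth projective curve of
genus one, $L$ is a line bundle of degree $n$, the $x_i$ are a basis for
$V = H^0(C,L)$, and $\omega$ is a non-zero regular differential on $C$.
\end{Definition}

We write $E$ for the Jacobian of $C$ and define $\pi : C \to E$ as above.
The differential $\omega$ induces an invariant differential on $E$.
The {\em discriminant} $\Delta(\Phi)$ is the discriminant of any Weierstrass
equation for $E$ with this invariant differential.

A non-singular generalised binary quartic $y^2 + P(x_1,x_2) y = Q(x_1,x_2)$,
ternary cubic $U$, or quadric intersection $(Q_1,Q_2)$ gives a model on taking
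$\omega$ to be $x_1 dx_2 - x_2 dx_1$ divided by
\[ 2y + P, \qquad \partial U/\partial x_3, \qquad \text{or} \qquad
\partial(Q_1,Q_2)/\partial(x_3,x_4). \]
We call these the {\em classical} models. For them $\Delta(\Phi)$ is the
discriminant used in \cite{FS}; see \cite[Section 5.4]{g1inv}.

\section{Integral models}
\label{sec:int}

Until the end of Section~\ref{sec:bounds}, $K$ is complete with respect to a
normalised discrete valuation $v$, with valuation ring $\OK$, uniformiser
$\varpi$ and perfect residue field $k$. Let $\La \subset V$ be the $\OK$-span of
$x_1, \ldots, x_n$. The {\em level} $\ell \in \Z$ is defined by
$v(\Delta(\Phi)) = v(\Delta_E) + 12 \ell$. Equivalently
$\omega_0 = \varpi^\ell \omega$ is a N\'eron differential.

\subsection{Definition and examples}
A {\em regular model} for $\Phi$ is a regular flat projective $\OK$-scheme $X$
with generic fibre $C$, such that $(x_1: \ldots :x_n)$ extends to a morphism
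$X \to \PP^{n-1}_{\OK}$. We write $\LL$ for the pull-back of $\OO(1)$. This is
the extension of $L$ generated by $\La$. We write $\KK$ for the divisor of
$\omega$ as a rational section of the dualising sheaf $\omega_{X/\OK}$.
It is supported on the special fibre $X_k$.

\begin{Definition}
\label{def:int}
The model $\Phi$ is {\em integral} if
\begin{enumerate}
\item every component $\Gamma$ of $X_k$ with $\LL \cdot \Gamma > 0$ has
coefficient $\le 0$ in $\KK$, and
\item $H^0(X,\LL(\KK)) \subset \La$.
\end{enumerate}
It is {\em Gorenstein} if $C \to \PP^{n-1}$ extends to a finite morphism
$\CC \to \PP^{n-1}_\OK$, where $\CC$ is flat and Gorenstein over $\OK$, its
dualising sheaf is generated by $\omega$, and $H^0(\CC,\OO(1)) = \La$.
\end{Definition}

Conditions (i) and (ii) are unaffected by blowing up a closed point, and so do
not depend on $X$. The next lemma shows that they follow from the usual
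notions of integrality.

\begin{Lemma}
\label{lem:examples}
A model $\Phi$ is integral in each of the following cases.
\begin{enumerate}
\item $\Phi$ is Gorenstein.
\item We have $n \ge 3$ and there is a complex of finitely generated graded free
modules over $S = \OK[x_1, \ldots, x_n]$,
\[ M_\bullet : \quad 0 \to S(-n) = M_{n-2} \to \ldots \to M_1 \to M_0 = S, \]
which over $K$ is a resolution of the homogeneous coordinate ring $K[C]$.
The differential $\omega$ is the class of the identity map of $S(-n)$ in
$\Ext^{n-2}(K[C],S_K(-n))_0 = H^0(C,\Omega^1_C)$.
\end{enumerate}
\end{Lemma}

\begin{Proof}
In case (ii) let $R$ be the image of $S$ in $K[C]$ and put $\CC = \Proj R$.
We claim that in both cases the dualising sheaf $\omega_\CC$ satisfies
\begin{equation}
\label{adjoint}
H^0(\CC,\omega_\CC(1)) \subset \La \, \omega \quad \text{ and } \quad
H^0(\CC,\omega_\CC(d)) \subset H^0(\CC,\OO(d)) \, \omega \,\, \text{ for all } d.
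\end{equation}
In case (i) there is nothing to prove. In case (ii) the canonical module
$\omega_R = \Ext^{n-2}_S(R,S(-n))$ is torsion-free and satisfies Serre's
condition $S_2$. The ideal $(x_1, \ldots, x_n)$ has height $2$ in $R$, and so
$\omega_R = \bigoplus_d H^0(\CC,\omega_\CC(d))$. The identity of $S$ lifts to a
map from $M_\bullet$ to a free resolution of $R$. Dualising gives a map
$\omega_R \to H^{n-2}(\Hom(M_\bullet,S(-n)))$ which is an isomorphism over $K$.
Its target is generated as an $S$-module by the class defining $\omega$. Hence
$\omega_R \subset R \, \omega$, and this proves~\eqref{adjoint}.

Let $g : X \to \CC$ be a desingularisation. Then
$g_* \omega_{X/\OK} \subset \omega_\CC$, so the first part of~\eqref{adjoint}
gives Definition~\ref{def:int}(ii). Suppose $\LL \cdot \Gamma > 0$. Then $g$ is
finite over the generic point of the curve $g(\Gamma)$. So for large $d$ the
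sheaf $\LL^d(\KK)$ is generated by its global sections at the generic point of
$\Gamma$. By~\eqref{adjoint} these sections belong to $H^0(X,\LL^d)$. Therefore
the coefficient of $\Gamma$ in $\KK$ is at most $0$.
\end{Proof}

Generalised binary quartics over $\OK$ are Gorenstein. Ternary cubics and
quadric intersections over $\OK$ come under (ii), using the Koszul complex, and
are Gorenstein if the reduction is a curve. Case (ii) also covers
Pfaffian models of degree $5$ and the resolution models of \cite{Rad}, whenever
the coefficients are in $\OK$. It makes no assumption about the reduction.

\subsection{Minimisation}
\label{sec:min}
From now on we assume $C(K) \not= \emptyset$, and say that $\Phi$ is
{\em minimal} if it is integral of level $0$. Integrality, the level and the
Kodaira symbol are unchanged on passing to the completion of the maximal
unramified extension of $K$, and the same will be true of the Tamagawa distance
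of a point. {\em We therefore assume, until the end of Section~\ref{sec:bounds},
that $k$ is algebraically closed.}

Let $X_0$ be the minimal proper regular model of $C \cong E$. Its dualising
sheaf is generated by $\omega_0$, and $H^1(X_0,\OO) \cong \OK$; see
\cite[Sections 9.1 and 9.4]{Liu}. A line bundle is {\em nef} if it has
non-negative degree on each component of the special fibre.

\begin{Lemma}
\label{lem:nef}
Let $\MM$ be a nef line bundle on $X_0$, of degree $d$ on $C$. If $d \ge 1$ then
$H^1(X_0,\MM) = 0$. If $d \ge 2$ then $\MM$ is generated by its global sections.
\end{Lemma}

\begin{Proof}
The special fibre $Y$ has a component of multiplicity one. So by Zariski's lemma
and adjunction, each divisor $0 < D < Y$ has $D^2 < 0$ and $p_a(D) \le 0$.
Suppose $\MM^{-1}|_Y$ has a non-zero section, and let $Y-D$ be the largest
subdivisor on which it vanishes. Then $D > 0$ and we obtain a section of
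$\MM^{-1}(D-Y)|_D$ that is non-zero on every component of $D$. This gives
$D^2 - \MM \cdot D \ge 0$, which is impossible. By duality $H^1(Y,\MM) = 0$.
Hence $H^1(X_0,\MM) = 0$, and all sections on $Y$ lift to $X_0$.
By \cite[Theorem 1.1]{CFHR}, a line bundle on $Y$ has no base points if its
degree on each $0 < D \le Y$ is at least $2p_a(D)$. This holds when $d \ge 2$.
\end{Proof}

\begin{Proposition}
\label{prop:min}
(i) Let $\Phi$ be integral of level $\ell$. Then $\ell \ge 0$, and $L$ has a nef
extension $\LL_0$ to $X_0$ such that $\La \subset \La_0 = H^0(X_0,\LL_0)$ and
\[ \length (\La_0/\La) \le \tfrac12 (n-1)(n+2) \ell. \]
(ii) A model of level $0$ is minimal if and only if $\La = H^0(X_0,\LL_0)$ for
some nef extension $\LL_0$ of $L$. In that case we may take $X = X_0$ and
$\LL = \LL_0$.
\end{Proposition}

\begin{Proof}
(i) The morphism $f : X \to X_0$ is a composite of blow-ups at closed points.
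Let $\EE_j$ be the total transform on $X$ of the $j$th exceptional curve.
Then $\EE_i \cdot \EE_j = -\delta_{ij}$, and for some extension $\LL_0$ of $L$
we have
\[ \LL = (f^* \LL_0)(-\textstyle\sum b_j \EE_j), \qquad
\KK = \sum \EE_j - \ell X_k, \]
where $b_j = \LL \cdot \EE_j$. Since $\LL$ is nef, and both $\EE_j$ and
$X_k - \EE_j$ are effective, we have $0 \le b_j \le n$. Since
$\LL_0 \cdot \Gamma = \LL \cdot f^* \Gamma$, the bundle $\LL_0$ is nef. Clearly
$\La \subset \La_0$. Definition~\ref{def:int}(i) gives $\LL \cdot \KK \le 0$,
that is, $\sum b_j \le n \ell$. In particular $\ell \ge 0$.

Let $\La' = H^0(X,(f^* \LL_0)(-\sum (b_j-1) \EE_j)) \subset \La_0$. Vanishing to
order $b_j - 1$ at a closed point of a regular surface is a condition of length
$\binom{b_j}{2}$. Imposing these conditions one blow-up at a time gives
\[ \length(\La_0/\La') \le \textstyle\sum \binom{b_j}{2}
\le \tfrac12 n(n-1) \ell. \]
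By Definition~\ref{def:int}(ii) we have $\varpi^\ell \La' \subset \La$. Moreover
$\La \not\subset \varpi \La_0$, since $\La$ generates $\LL_0$ away from finitely
many points. So $\La/\varpi^\ell \La'$ has length at least $\ell$, and
\[ \length(\La_0/\La) \le \tfrac12 n(n-1)\ell + n \ell - \ell
= \tfrac12 (n-1)(n+2)\ell. \]
(ii) One implication is the case $\ell=0$ of (i). The rest follows from
Lemma~\ref{lem:nef}, since $\KK = 0$ on $X_0$.
\end{Proof}

\begin{Remark}
\label{rem:exist}
A model over $\Q$ is called minimal if it is soluble and minimal over every
$\Q_p$. Each everywhere locally soluble $n$-covering has such a model; compare
\cite{CFS}, \cite{min5}, \cite{Rad}. Indeed let $\omega$ be a global N\'eron
differential. Any lattice in $V$ is minimal at all but finitely many primes. At
these primes we replace it by $H^0(X_0,\LL_0)$, where $\LL_0$ is defined by
the closure of an effective divisor in $|L|$.
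\end{Remark}

\section{Covering maps}
\label{sec:cov}

\subsection{The Wronskian}
Let $t$ be a local parameter on $C$ and $e$ a local generator of $L$. The
expression
\[ Z = \det \left( \frac{1}{j!} \frac{d^j (x_i/e)}{dt^j}
\right)_{1 \le i \le n, \,\, 0 \le j < n}
\left( \frac{dt}{\omega} \right)^{n(n-1)/2} e^n \]
is independent of $t$ and $e$, and so defines a section of $L^n$. It vanishes at
$P$ if and only if some non-zero element of $V$ vanishes there to order $n$, that
is, if and only if $\pi P = 0$. Comparing degrees shows that $Z$ has divisor
$\pi^*(0)$. We choose a Weierstrass equation for $E$ with invariant differential
$\omega$ and put
\[ F_n = Z^2, \qquad G_n = Z^2 \cdot (x \circ \pi). \]
These are sections of $L^{2n}$ with no common zero.

\begin{Lemma}
For a classical model, and the Weierstrass equation given by its $a$-invariants,
$F_n$ and $G_n$ are the restrictions to $C$ of the forms with the same names in
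\cite[Section 3]{FS}.
\end{Lemma}

\begin{Proof}
In both definitions $G_n/F_n = x \circ \pi$, so we need only consider $F_n$.
If $n=2$ then $Z = 2y+P$, as required. Let $n=3$ or $4$. A transformation
of models $g$, acting on the coordinates by a matrix $N$, multiplies both versions
of $F_n$ by $(\det N)^{-2} (\det g)^{n(n-1)}$; see the proof of
\cite[Theorem 4.4]{FS}. So it is enough to compare them at $(1:0:\ldots:0)$ for
the normal forms in the proof of \cite[Theorem 3.8]{FS}. We use the notation
there, with $x_1 = 1$ and $t = x_2$. If $n=3$ then $x_3 = -(k/j)t^2 + \ldots$ and
$dt/\omega = j + \ldots$, so $Z^2 = j^4k^2$ at $t=0$. If $n=4$ then
$x_4 = -t^2 + \ldots$, $x_3 = a_{24}t^3 + \ldots$ and $dt/\omega = 1 + \ldots$, so
$Z^2 = a_{24}^2$ at $t=0$. These are the values of the forms in \cite{FS}.
\end{Proof}

Now let $\Phi$ be integral. Since $\ell \ge 0$ we may choose the Weierstrass
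equation to have coefficients in $\OK$.

\begin{Definition}
The {\em Tamagawa distance} of $P \in C(K)$ is
\[ \alpha(P) = \tfrac12 \min \big( v(F_n(P)), v(G_n(P)) \big)
- n \min_i v(x_i(P)), \]
where sections are evaluated using any basis for the fibre of $L$ at $P$.
\end{Definition}

For classical models the values of $\alpha$ make up the set $A(\Phi)$ of
\cite{FS}. Let $x_{\min}$ be the $x$-coordinate on a minimal Weierstrass
equation, and define $\nu = \max(0,-\frac12 v(x_{\min}))$ on $E(K)$. We have
$x = u^2 x_{\min} + r$ with $v(u) = \ell$ and $r \in \OK$. So if $\pi P \not= 0$ then
\begin{equation}
\label{alphaZ}
\alpha(P) = v(Z(P)) - n \min_i v(x_i(P)) - \max(0, \nu(\pi P) - \ell).
\end{equation}
The function $\alpha$ is locally constant on $C(K)$, as is the reduction of $P$ on
any proper model. Since $C(K)$ has no isolated points we are free to assume in
proofs that $\pi P \not= 0$. In particular $\alpha$ is integer valued, and
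independent of the choice of integral Weierstrass equation.

Given $P$ we define $Q \in C(K)$ by $L \cong \OO((n-1)P + Q)$. Then $\pi P$ is the
class of $P-Q$. We use the same letters for points and for the corresponding
sections of a regular model. Taking $P$ as origin, $X_0$ agrees with the minimal
Weierstrass model near $P$. So the intersection number on $X_0$ is
\begin{equation}
\label{PQ}
(P \cdot Q)_{X_0} = \nu(\pi P).
\end{equation}

\subsection{A geometric criterion}

\begin{Lemma}
\label{lem:jets}
Let $\Phi$ be integral and $P \in C(K)$ with $\pi P \not= 0$.
\begin{enumerate}
\item There is a regular model $X$ for $\Phi$ such that the component $\Gamma_P$
of $X_k$ met by $P$ has coefficient $0$ in $\KK$.
\item For any such $X$ let $J : \La \to H^0(\LL|_{(n-1)P})$ be the restriction map,
and $s$ a generator of its kernel. Then
\[ \alpha(P) = \length (\coker J) + \ord_{\Gamma_P}(s). \]
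\end{enumerate}
In particular $\alpha(P) \ge 0$.
\end{Lemma}

\begin{Proof}
(i) Starting from $X_0$, we blow up $\ell$ times the point where the section $P$
meets the special fibre. Let $p$ be the point where $P$ meets the special fibre
of the resulting surface. The divisor of $\omega$ is zero near $p$. So on any
further blow-up every curve above $p$ has positive coefficient in $\KK$, and by
Definition~\ref{def:int}(i) is contracted by the map to $\PP^{n-1}$. This map is
therefore already defined at $p$, and we obtain $X$ by blowing up elsewhere.

(ii) The kernel of $J$ has rank one, and $s$ has divisor $(n-1)P+Q$ on $C$. Let $t$
be a local equation for $P$ at its closed point, and $e$ a local generator of
$\LL$. Then $dt/\omega$ is a unit and $\min v((x_i/e)(P)) = 0$. So
$v((Z/e^n)(P))$ is the length of the cokernel of $\La \to \OK[t]/(t^n)$. This is
the length of $\coker J$ plus the valuation of the coefficient of $t^{n-1}$ in
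$s/e$. That valuation is $\ord_{\Gamma_P}(s) + (P \cdot Q)_X$.

Since $0 = \KK \cdot P = \sum \EE_j \cdot P - \ell$, exactly $\ell$ of the blow-ups
in $X \to X_0$ are centred on the section $P$. Each lowers $P \cdot Q$ by one,
unless it is already zero. By~\eqref{PQ} we get
$(P \cdot Q)_X = \max(0,\nu(\pi P) - \ell)$. Now apply~\eqref{alphaZ}.
\end{Proof}

\begin{Theorem}
\label{thm:geom}
Let $\Phi$ be a Gorenstein model of degree $n \ge 2$, and let $P \in C(K)$ have
reduction $\widetilde{P} \in \CC_k$. Then $\alpha(P) > 0$ if and only if
$\widetilde{P}$ is singular or lies on a component of $\CC_k$ of degree at most
$n-2$.
\end{Theorem}

\begin{Proof}
Suppose $\widetilde{P}$ is a smooth point on a component $\Gamma$ of degree at least
$n-1$. The curve $\CC_k$ is Cohen--Macaulay of degree $n$. So it is reduced, and
equals either $\Gamma$ or $\Gamma \cup \Gamma'$, where $\Gamma' \cong \PP^1$ has
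degree one. In the second case the ideal sheaf of $\Gamma$ is
${\mathcal H}om(\OO_{\Gamma'},\OO_{\CC_k}) \cong \omega_{\Gamma'}$, and
$H^0(\omega_{\Gamma'}(1)) = 0$. So in both cases $\La/\varpi \La$ injects into
$H^0(\Gamma,\OO(1))$. We apply Lemma~\ref{lem:jets}(ii) to a desingularisation of
$\CC$ that is an isomorphism near $\widetilde{P}$. The injectivity shows that
$\ord_{\Gamma_P}(s) = 0$. It also shows that the kernel of $J$ mod $\varpi$ injects
into $H^0(\Gamma,\OO(1)(-(n-1)\widetilde{P}))$. Here the line bundle either has
degree $0$ on an integral curve, or has degree $1$ on an integral curve with
trivial dualising sheaf. So the kernel has dimension at most one. Therefore $J$
is surjective and $\alpha(P) = 0$.

Conversely suppose $\alpha(P) = 0$, and take $X$ as in Lemma~\ref{lem:jets}. Let $p$
be the closed point of $P$ on $X$. The restriction of $s$ to $\Gamma_P$ is non-zero
and vanishes to order at least $n-1$ at $p$. So $\LL \cdot \Gamma_P \ge n-1$.
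Since $\CC \to \PP^{n-1}_\OK$ is finite and $X$ is normal, there is a birational
morphism $g : X \to \CC$. Over the generic point of $\Gamma = g(\Gamma_P)$ it is the
normalisation, and there duality identifies $g_* \OO_X(\KK)$ with the conductor.
Since $\Gamma_P$ has coefficient $0$ in $\KK$, the conductor is not contained in the
maximal ideal. So $g$ is an isomorphism over this point. It follows that $\Gamma$ has
multiplicity one and degree at least $n-1$, and hence that $\CC_k$ is reduced.
On a reduced Gorenstein curve, a generator of the dualising sheaf has a pole at
each point of the normalisation above a singular point
\cite[Chapter IV]{Serre}. The restriction of $\omega$ to $\Gamma_P$ has no pole at
$p$. So $\widetilde{P} = g(p)$ is smooth.
\end{Proof}

\begin{Remark}
A Gorenstein model stays Gorenstein over finite extensions of $K$, and every closed
point of $\CC_k$ lifts over some such extension. So Theorem~\ref{thm:geom} decides
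at every point of $\CC_k$ whether the values of $F_n$ and $G_n$ both reduce to
zero. In this sense it extends \cite[Theorem 3.8]{FS} to all $n$.
\end{Remark}

\section{Height bounds}
\label{sec:ht}

\subsection{A formula for the Tamagawa distances}
\label{sec:formula}
Let $\Phi$ be minimal, so that $\LL$ is a nef line bundle on $X_0$, and let
$P \in C(K)$. We write the special fibre as $\sum_{i=0}^r m_i \Gamma_i$, where
$\Gamma_0$ is the component met by $P$. The degrees $d_i = \LL \cdot \Gamma_i$ satisfy
\begin{equation}
\label{degrees}
d_i \ge 0, \qquad \textstyle\sum_{i=0}^r m_i d_i = n.
\end{equation}
Let $\RR$ be the lattice with basis $\Gamma_1, \ldots, \Gamma_r$ and inner product
$\langle D,D' \rangle = -D \cdot D'$. It is the root lattice attached to the
Kodaira symbol. The dual basis $w_1, \ldots, w_r$ consists of the fundamental
weights, and we put $w_0 = 0$. The weights $w_i$ with $m_i = 1$ represent the
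cosets of $\RR$ in its dual, and each has least norm in its coset. For this, and
the numerical facts about root lattices used below, see \cite[Plates]{Bourbaki} and
\cite[Chapter 4]{CS}. We put
\[ \mu(P) = \textstyle\sum_{i=1}^r d_i w_i. \]

\begin{Theorem}
\label{thm:formula}
Let $\Phi$ be a minimal model of degree $n \ge 2$, and $P \in C(K)$. Then
\[ \alpha(P) = \tfrac12 |\mu(P)|^2
- \tfrac12 \min_{D \in \RR} |\mu(P) - D|^2. \]
The minimum is $|w_j|^2$, where $\Gamma_j$ is the component met by $Q$.
\end{Theorem}

\begin{Proof}
We may assume $\pi P \not= 0$. Let $\NN$ be any extension of $\OO(Q-P)$ from $C$ to
$X_0$. Then $H^0(\NN) = 0$, and $H^1(\NN)$ has finite length $h^1(\NN)$. Put
$\mu_\NN = \sum_{i \ge 1} (\NN \cdot \Gamma_i) w_i$. We claim that
\begin{equation}
\label{invariant}
h^1(\NN) - \tfrac12 |\mu_\NN|^2
\end{equation}
is independent of $\NN$. Since $m_0=1$ and the special fibre is principal, it is
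enough to compare $\NN$ with $\NN(\Gamma_i)$ for $i \ge 1$. Now
$\Gamma_i \cong \PP^1$ and $\Gamma_i^2 = -2$, so
\[ h^1(\NN(\Gamma_i)) - h^1(\NN) = -\chi(\NN(\Gamma_i)|_{\Gamma_i})
= 1 - \NN \cdot \Gamma_i. \]
Since $\mu_{\NN(\Gamma_i)} = \mu_\NN - \Gamma_i$, the term $\frac12|\mu_\NN|^2$
changes by the same amount. This proves the claim.

First take $\NN = \LL(-nP)$, so that $\mu_\NN = \mu(P)$. By Lemma~\ref{lem:nef},
$H^1(\NN)$ is the cokernel of $\La \to H^0(\LL|_{nP})$. As in the proof of
Lemma~\ref{lem:jets} its length is $v(Z(P)) - n \min v(x_i(P))$. Next take
$\NN = \OO_{X_0}(Q-P)$, so that $\mu_\NN = w_j$. By Lemma~\ref{lem:nef} again,
$H^1(\NN)$ is the cokernel of $\OK = H^0(\OO(Q)) \to H^0(\OO(Q)|_P)$. Its length is
$P \cdot Q = \nu(\pi P)$. Comparing the two values of~\eqref{invariant} gives
\begin{equation}
\label{localid}
v(Z(P)) - n \min_i v(x_i(P)) = \nu(\pi P) - \tfrac12 |w_j|^2 + \tfrac12 |\mu(P)|^2.
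\end{equation}
We have also shown that $\mu(P) \equiv w_j \pmod{\RR}$. Since $m_j=1$, the theorem
follows from~\eqref{alphaZ}.
\end{Proof}

\subsection{Bounds on the Tamagawa distances}
\label{sec:bounds}
Let $\rho = \max_i |w_i/m_i|^2$. By~\eqref{degrees} the vector $\mu(P)$ lies in the
simplex with vertices $n w_i/m_i$ for $0 \le i \le r$. Hence
\begin{equation}
\label{rho}
|\mu(P)|^2 \le n^2 \rho.
\end{equation}

\begin{Theorem}
\label{thm:table}
Fix $E$ and $n \ge 2$. The largest Tamagawa distance on a minimal model of degree
$n$ with Jacobian $E$ is as follows.
\[ \begin{array}{l@{\qquad}c@{\qquad}c@{\qquad}l}
\text{symbol} & \RR & \rho & \max \alpha \\ \hline
{\rm I}_0, {\rm I}_1, {\rm II} & 0 & 0 & 0 \\
{\rm I}_m \,\, (m \ge 2) & A_{m-1} & a(m-a)/m &
  \big(n^2 a(m-a) - b(m-b)\big)/(2m) \\
{\rm III} & A_1 & 1/2 & \nn \\
{\rm IV} & A_2 & 2/3 & \lfloor n^2/3 \rfloor \\
{\rm I}_m^* & D_{m+4} & (m+4)/4 & \big\lfloor \tfrac12 (m+4) \nn \big\rfloor \\
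{\rm IV}^* & E_6 & 4/3 & \lfloor 2n^2/3 \rfloor \\
{\rm III}^* & E_7 & 3/2 & \lfloor 3n^2/4 \rfloor \\
{\rm II}^* \,\, (n \text{ even}) & E_8 & 1 & n^2/2 \\
{\rm II}^* \,\, (n \text{ odd}) & E_8 & 1 & (n^2-n+2)/2
\end{array} \]
Here $a = \lfloor m/2 \rfloor$, and $b$ is the least non-negative residue of $na$
mod $m$. In all cases $\rho \le \frac14 v(\Delta_E)$ and
$\max \alpha \le \frac12 \nn v(\Delta_E)$.
\end{Theorem}

\begin{Proof}
Since $K$ is complete, for each $i$ there is a horizontal divisor having
intersection number $\delta_{ij}$ with $\Gamma_j$. So by
Proposition~\ref{prop:min}(ii) all integer solutions of~\eqref{degrees} occur. By
Theorem~\ref{thm:formula} we have $\alpha(P) = \phi(\mu(P))$, where
\[ \phi(\mu) = \max_{D \in \RR} \big( \langle \mu,D \rangle - \tfrac12 |D|^2 \big). \]
This function is convex, and so is bounded by its largest value at a vertex
$n w_i/m_i$. The vertices with $m_i = 1$ come from integer solutions
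of~\eqref{degrees}. The values of $\rho$ are read off from the inverse Cartan
matrices $(\langle w_i,w_j \rangle)$. The first row of the table is clear.

\smallskip\noindent{\bf Case ${\rm I}_m$.}
We have $m_i=1$, $|w_i|^2 = i(m-i)/m$ and $w_i \equiv i w_1 \pmod{\RR}$. If
$ni = cm + b$ with $0 \le b < m$ then
\[ \phi(nw_i) = \frac{n^2 i(m-i) - b(m-b)}{2m}
= \frac{(m-b) c(n-c) + b (c+1)(n-c-1)}{2}. \]
This is $\frac{m}{2} \psi(ni/m)$, where $\psi$ is the piecewise linear function
taking the value $c(n-c)$ at each integer $c$. Since $\psi$ is concave and symmetric
about $n/2$, the largest value occurs for $i = a$. It is at most $\frac{m}{2}\nn$.

\smallskip\noindent{\bf Cases ${\rm III}$, ${\rm IV}$, ${\rm IV}^*$, ${\rm III}^*$.}
By~\eqref{rho} we have $\alpha \le \lfloor n^2 \rho/2 \rfloor$. Every non-zero $w_i$
with $m_i=1$ has $|w_i|^2 = \rho$. So for such $i$ the integer $\phi(nw_i)$ is
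$n^2\rho/2$ or $(n^2-1)\rho/2$. Since $\rho < 2$ it equals
$\lfloor n^2 \rho/2 \rfloor$.

\smallskip\noindent{\bf Case ${\rm I}_m^*$.}
Here $r = m+4$, and $\RR$ consists of the vectors in $\Z^r$ with even sum. Each
non-zero $w_i/m_i$ is either $(1,0,\ldots,0)$ or has all its entries in
$\{0,\pm\frac12\}$. If $n$ is odd then the value of $\phi$ at the corresponding vertex
is $(n^2-1)/2$ in the first case, and at most $(n^2-1)r/8$ in the second. If $n$ is
even we use~\eqref{rho}. Either way $\alpha \le \frac{r}{2} \nn$. The weight
$w_r = (\frac12,\ldots,\frac12)$ has $m_r=1$. The squared distance from $nw_r$ to
$\RR$ is $r/4$ for $n$ odd, and $0$ or $1$ for $n$ even. So $\phi(nw_r)$ is the
integer part of $\frac{r}{2}\nn$.

\smallskip\noindent{\bf Case ${\rm II}^*$.}
Here $\alpha = \frac12 |\mu|^2$. We number the weights as in \cite{Bourbaki}, so that
\[ (m_0, \ldots, m_8) = (1,2,3,4,6,5,4,3,2). \]
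If $n$ is even then $\mu = \frac{n}{2} w_1$ gives equality in~\eqref{rho}. Let $n$ be
odd. We have $n^2 - |\mu|^2 = \sum_{i,j \ge 0} B_{ij} d_i d_j$, where
$B_{ij} = m_im_j - \langle w_i,w_j \rangle \ge 0$. Some $i$ with $m_i$ odd has
$d_i \ge 1$. The rows of $(B_{ij})$ with $i = 0,2,5,7$ are
\begin{align*}
&(1,2,3,4,6,5,4,3,2), && (3,1,1,2,3,3,3,3,3), \\
&(5,2,3,4,6,5,5,5,5), && (3,2,3,4,6,5,4,3,3).
\end{align*}
In each of them $2B_{ij} \ge m_j$ for $j \not= i$, and so
$n^2 - |\mu|^2 \ge B_{ii} d_i^2 + d_i(n - m_id_i)$. This is at least $n$ if $i \not= 2$.
If $i=2$ it is $d_2(n-2d_2)$, which is at least $n-2$ since $1 \le d_2 \le n/3$. The
value $n-2$ is attained by $\mu = \frac{n-3}{2} w_1 + w_2$.

\smallskip
Finally $v(\Delta_E) = m$ in the case ${\rm I}_m$, and $v(\Delta_E) \ge r+2$ in the
additive cases. This gives $\rho \le \frac14 v(\Delta_E)$, and the last inequality
for ${\rm I}_m$ and ${\rm I}_m^*$. In the other cases
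$\rho \le \frac29 v(\Delta_E)$, and we use $\frac29 n^2 \le \nn$.
\end{Proof}

We now remove the hypothesis that the model is minimal.

\begin{Theorem}
\label{thm:bound}
Let $\Phi$ be an integral model of degree $n \ge 2$ and level $\ell$. Then for all
$P \in C(K)$ we have
\[ 0 \le \alpha(P) \le \tfrac12 \nn \, v(\Delta_E) + n^2 \ell. \]
In particular $\alpha(P) \le \frac12 \nn v(\Delta(\Phi))$. For every $n \ge 2$, every
$\ell \ge 0$ and every positive multiple $m$ of $n$, the displayed upper bound is
attained by a Gorenstein model with $v(\Delta_E) = m$.
\end{Theorem}

\begin{Proof}
The lower bound is Lemma~\ref{lem:jets}. Let $\Phi_0$ be the minimal model given by
$\omega_0$ and a basis for the lattice $\La_0$ in Proposition~\ref{prop:min}.
We compare the terms of~\eqref{alphaZ} for the two models. On passing from $\Phi_0$
to $\Phi$ the first term increases by
\[ \length(\La_0/\La) + \tfrac12 n(n-1) \ell \le (n^2-1) \ell. \]
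Since $\La \subset \La_0$ the term $-n \min v(x_i(P))$ does not increase. The last
term increases by at most $\ell$. So
\begin{equation}
\label{level}
\alpha_\Phi(P) \le \alpha_{\Phi_0}(P) + n^2 \ell,
\end{equation}
and Theorem~\ref{thm:table} gives the upper bound. The second statement follows
since $n^2 \le 6 \nn$.

Let $C = E$ be the Tate curve with $E(K) = K^\times/\varpi^{m\Z}$, and let
$L = \OO(n \cdot 0)$. Put $x = \varpi^{2\ell} x_{\min}$ and
$y = \varpi^{3 \ell} y_{\min}$. The basis $1,x,y,x^2,xy,\ldots$ and the invariant
differential of this Weierstrass equation give a Gorenstein model $\Phi_\ell$ of level
$\ell$. Let $c = \lfloor n/2 \rfloor$ and let $P$ be the class of $\varpi^{mc/n}$.
On $\Phi_0$ we have $\mu(P) = n w_{mc/n}$, up to reversing the numbering. So by the
case ${\rm I}_m$ above, $\alpha_{\Phi_0}(P) = \frac{m}{2}\nn$. Passing to $\Phi_\ell$
multiplies $Z$ by $\varpi^{(n^2-1)\ell}$, and so multiplies $G_n$ by
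$\varpi^{2n^2\ell}$. We have $F_n(P) = 0$ since $nP=0$. Also $\min v(x_i(P))$ is
unchanged, since $x_{\min}(P)$ and $y_{\min}(P)$ are integral. So equality holds
in~\eqref{level}.
\end{Proof}

The upper bounds in Theorems~\ref{thm:table} and~\ref{thm:bound} hold for any perfect
residue field, as noted in Section~\ref{sec:min}. The examples just given make sense
over any such $K$, for instance over $\Q_p$.

\subsection{Calculation at the infinite place}
\label{sec:inf}
Let $\Phi$ be a model over $\C$. Translations by points of $E[n]$ act on $V$ up to
scalars. Their lifts of determinant one form a finite group acting irreducibly.
So $V$ has an invariant Hermitian inner product, unique up to scaling. This is the
reduction covariant of \cite[Section 6]{CFS}. We scale it so that the Gram matrix of
$x_1, \ldots, x_n$ has determinant one, and write $\| \cdot \|$ for the resulting norms
on $V$, its dual and their tensor powers.

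We identify $C(\C)$ with $\C/(\Z + \tau \Z)$, where $\tau = \tau_1 + \ii \tau_2$ and
$\tau_2 > 0$, in such a way that $L \cong \OO(n \cdot 0)$. The covering map is then
$z \mapsto nz$. We write $q^a = e^{2 \pi \ii a \tau}$ and $u^a = e^{2 \pi \ii a z}$, and put
\[ \eta = q^{1/24} \prod_{a \ge 1} (1-q^a), \qquad
\vartheta(z) = \sum_{j \in \frac12 + \Z} e^{\pi \ii j} q^{j^2/2} u^j. \]
The space $V$ consists of the entire functions with the same factors of automorphy as
$\vartheta^n$. It has a basis, indexed by $r \in \frac{n}{2} + \Z$ modulo $n\Z$, given by
\[ \theta_r = \sum_{j \in r + n \Z} \eps_j, \qquad \text{where} \quad
\eps_j = e^{\pi \ii j} q^{j^2/(2n)} u^j. \]
Up to a common factor, translation by $1/n$ multiplies the $\theta_r$ by roots of unity
and translation by $\tau/n$ permutes them. So they are orthogonal and have equal
norms. We define a function on $C(\C)$ by
\[ \Theta(z) = \exp\big(-2 \pi n (\operatorname{Im} z)^2/\tau_2\big)
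\sum_r |\theta_r(z)|^2. \]

\begin{Lemma}
\label{lem:Theta}
(i) The mean value of $\Theta$ is $\sqrt{n/(2\tau_2)}$, and
\[ \left| \sqrt{2 \tau_2/n} \,\, \Theta(z) - 1 \right| \le
\sum_{0 \not= \gamma \in \Z + \tau \Z} \exp \big( -\pi n |\gamma|^2/(2 \tau_2) \big). \]
(ii) If $\tau_2 \ge \sqrt{3}/2$ then
$\frac12 |q|^{1/(4n)} \le \Theta(z) \le 2 \sqrt{n}$.
\end{Lemma}

\begin{Proof}
Write $z = a + b\tau$ with $a,b \in \R$. Summing the products
$\eps_{j+nc} \overline{\eps_j}$ gives
\[ \Theta(z) = \sum_{c \in \Z} (-1)^{nc} e^{2 \pi \ii nca} e^{-\pi n \tau_2 c^2/2}
\sum_{J} \exp \big( -2 \pi \tau_2 J^2/n + 2 \pi \ii \tau_1 c J \big), \]
where $J$ runs over $nb + n(c+1)/2 + \Z$. Poisson summation in $J$ turns this into a
Fourier series in $(na,nb)$. Its constant term is $\sqrt{n/(2\tau_2)}$, and its other
coefficients have absolute values
$\sqrt{n/(2\tau_2)} \exp(-\pi n|\gamma|^2/(2\tau_2))$. This proves (i).

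The inner sum has absolute value at most $1 + \sqrt{n/(2\tau_2)}$. If
$\tau_2 \ge \sqrt3/2$ then $\sum_{c \not= 0} e^{-\pi \tau_2 |c|} < 0.15$, and the upper
bound in (ii) follows. For the lower bound choose $j \in \frac{n}{2} + \Z$ with
$|j + nb| \le \frac12$. Then $|\eps_{j+nc}| \le e^{-\pi \tau_2 |c|} |\eps_j|$, so that
$|\theta_j| \ge 0.85 |\eps_j|$. Hence
$\Theta(z) \ge \frac12 \exp(-2\pi \tau_2 (j+nb)^2/n) \ge \frac12 |q|^{1/(4n)}$.
\end{Proof}

We normalise the N\'eron function on $E(\C)$ as
\[ \lambda_\infty(z) = -\log|\vartheta(z)/\eta| + \pi (\operatorname{Im} z)^2/\tau_2
+ \tfrac{1}{12} \log |\Delta(\Phi)|. \]
The differential $du/u$ has discriminant $\eta^{24}$. So the constant
$H = |(du/u)/\omega|$ satisfies
\begin{equation}
\label{H}
\log H = \tfrac{1}{12} \log|\Delta(\Phi)| - 2 \log |\eta|.
\end{equation}
We view ${\bf x}(P) = (x_1(P), \ldots, x_n(P))$ as a vector in the dual of $V$, and put
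\[ \kappa_n = \frac{n^2-n+2}{24n}. \]
The next lemma rests on the classical evaluation of the Wronskian of the $\theta_r$,
which is a specialisation of Macdonald's identity of type $A_{n-1}$ \cite{Macdonald}.
We include a proof to fix the constants.

\begin{Lemma}
\label{lem:arch}
If $P \in C(\C)$ corresponds to $z$, and $\pi P \not= 0$, then
\[ n \log \|{\bf x}(P)\| - \log|Z(P)| - \lambda_\infty(\pi P)
+ n \kappa_n \log|\Delta(\Phi)| = \frac{n}{2} \log \frac{\Theta(z)}{|\eta|^2}. \]
\end{Lemma}

\begin{Proof}
By our scaling of the norm, the left hand side does not depend on the basis $x_i$.
We take the basis $\theta_r$. Let $W$ be its Wronskian with respect to $du/u$, so that
$|Z| = H^{n(n-1)/2}|W|$. The functions $W(z)$ and $\vartheta(nz)$ have the same zeros
and factors of automorphy. So $W(z) = \xi(\tau) \eta^{n^2-1} \vartheta(nz)$, where $\xi$
is holomorphic and nowhere zero. Using~\eqref{H}, the left hand side works out as
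\[ \tfrac{n}{2} \log (\Theta(z)/|\eta|^2) - \log|\xi(\tau)|. \]
This function on $C(\C)$ does not depend on the choice of $\tau$. We multiply it by
$2/n$, exponentiate and take the mean. Since $\sqrt{\tau_2}\,|\eta|^2$ is invariant under
${\rm SL}_2(\Z)$, Lemma~\ref{lem:Theta}(i) shows that the harmonic function $\log|\xi|$
is also invariant.

As $\tau_2 \to \infty$ the leading terms of the $\theta_r$ are the $\eps_j$ with
$|j| \le n/2$. The Wronskian of $n$ consecutive powers of $u$ is their product, by
Vandermonde's formula. So the coefficient of $u^{n/2}$ in $W$ has absolute value
asymptotic to $|q|^\sigma$, where
\[ \sigma = \sum_{-n/2 < j \le n/2} \frac{j^2}{2n} = \frac{n^2-1}{24} + \frac18. \]
The same is true of $\eta^{n^2-1}\vartheta(nz)$. Therefore $\log|\xi| \to 0$, and by the
maximum principle $\log|\xi| = 0$.
\end{Proof}

Now let $\Phi$ be a minimal model over $\Q$, so that $|\Delta(\Phi)| = |\Delta_E|$.
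For $P \in C(\Q)$ we scale ${\bf x}(P)$ to have coprime integer entries, and put
\[ h(P) = \log \max_i |x_i(P)|, \qquad h^*(P) = \log \|{\bf x}(P)\|. \]
Let $\mu_p(P)$ and $\rho_p$ be the weight and the constant attached to the prime $p$
in Sections~\ref{sec:formula} and~\ref{sec:bounds}. We put
$T(P) = \frac{1}{2n} \sum_p |\mu_p(P)|^2 \log p$. By~\eqref{rho} and
Theorem~\ref{thm:table},
\begin{equation}
\label{T}
0 \le T(P) \le \frac{n}{2} \sum_p \rho_p \log p
\le \frac{n}{8} \sum_{p^2 \mid \Delta_E} v_p(\Delta_E) \log p.
\end{equation}

\begin{Theorem}
\label{thm:identity}
Let $\Phi$ be a minimal model of degree $n \ge 2$ over $\Q$. If $P \in C(\Q)$
corresponds to $z \in \C/(\Z + \tau\Z)$ then
\[ h^*(P) - \frac{1}{2n} \hhat(\pi P) = T(P) - \kappa_n \log|\Delta_E|
+ \frac12 \log \frac{\Theta(z)}{|\eta|^2}. \]
\end{Theorem}

\begin{Proof}
Suppose $\pi P \not= 0$. We have $\frac12 \hhat = \lambda_\infty + \sum_p \lambda_p$,
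where in the notation of Theorem~\ref{thm:formula}
\[ \lambda_p(\pi P) = \big( \nu(\pi P) - \tfrac12 |w_j|^2 \big) \log p. \]
This is N\'eron's decomposition of the canonical height, with the terms in $\Delta_E$
moved to the infinite place; see \cite[Chapter VI]{Silverman}, and \cite{CPS} or
\cite{Shioda} for tables of the correction terms $|w_j|^2$. So~\eqref{localid} says that
\[ n \log \max_i |x_i(P)|_p - \log |Z(P)|_p - \lambda_p(\pi P)
= \tfrac12 |\mu_p(P)|^2 \log p. \]
We sum over $p$, add the identity in Lemma~\ref{lem:arch}, and use the product formula
for $Z(P)$. If $\pi P = 0$ then by continuity the local identities hold with
$\log|Z(P)|_v + \lambda_v(\pi P)$ replaced by $\frac12 \log|G_n(P)|_v$. We then use the
product formula for $G_n(P)$.
\end{Proof}

For fixed $E$, Lemma~\ref{lem:Theta}(i) shows that the last term in
Theorem~\ref{thm:identity} varies in an interval whose length tends to zero
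exponentially with $n$. So $h^*(P)$ is very nearly determined by $\hhat(\pi P)$ and the
components met by $P$.

\section{Reduced models}
\label{sec:red}

To pass from $h^*$ to $h$ we must bound the successive minima of the lattice spanned by
$x_1, \ldots, x_n$. We do this with a linear map that makes new short vectors out of old
ones. All implied constants in this section are absolute.

\subsection{The bracket}
We write $f \wedge g = f \otimes g - g \otimes f$, and view $V \otimes V$ as the space of
sections of $L \boxtimes L$ on $C \times C$. Let $\partial = d/\omega$, and let
$\partial_1, \partial_2$ be this derivation acting on the two factors.

Let $0 \not= e \in V$ have divisor $D$. There is a unique antisymmetric rational
function $S_e$ on $C \times C$ such that, for each point $P$ outside $D$, the
differential $S_e(\,\cdot\,,P)\omega$ has only simple poles and has residue divisor
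$nP - D$. Indeed the difference of two such functions is antisymmetric and depends on
only one variable. Over $\C$ we may take
\[ S_e(z_1,z_2) = n \zeta(z_1 - z_2) - (\partial e/e)(z_1) + (\partial e/e)(z_2),
\qquad \zeta = \partial \vartheta/\vartheta. \]
By uniqueness $S_e$ is defined over any field of definition of $\Phi$ and $e$. For
$F \in \wedge^2 V$ we put
\[ \Omega(F) = (e \otimes e) \cdot (\partial_1 - \partial_2 - S_e)
\big( F/(e \otimes e) \big). \]
In terms of theta functions this reads
\begin{equation}
\label{Omega}
\Omega(F) = (\partial_1 - \partial_2) F - n \zeta(z_1-z_2) F.
\end{equation}
So $\Omega(F)$ is independent of $e$ and symmetric. It has no poles since $F$ vanishes
on the diagonal. We thus have a linear map $\Omega : \wedge^2 V \to V \otimes V$ defined
over $K$.

Suppose $f \in V$ has distinct zeros $P_1, \ldots, P_n$. We write $g_a$ for the value of
$g \in V$ at $P_a$, and $f'_a$ for the value of $\partial f$, which is well defined in the
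fibre of $L$ at $P_a$. Then~\eqref{Omega} gives
\begin{equation}
\label{OmegaD}
\Omega(f \wedge g)(P_a,P_b) = f'_a g_b + g_a f'_b - n \delta_{ab} f'_a g_a.
\end{equation}

\begin{Lemma}
\label{lem:integral}
If $\Phi$ is a minimal model over $\Q_p$ then
$2\Omega(\wedge^2 \La) \subset \La \otimes \La$.
\end{Lemma}

\begin{Proof}
We pass to a field $K$ as in Section~\ref{sec:min}. Call $f \in \La$ good if it has
distinct zeros on $C$ and its divisor $\DD$ on $X_0$ has no vertical component. Then
$\DD$ is finite and flat over $\OK$. Let $R = H^0(\DD,\OO)$ and $N = H^0(\DD,\LL)$. By
adjunction the residue pairing $(\beta,s) \mapsto \sum_a \beta_a s_a/f'_a$ is a perfect
pairing $R \times N \to \OK$. Dual bases $\beta_i$ and $s_i$ satisfy
$\sum_i \beta_i(P_a) s_i(P_b) = \delta_{ab} f'_a$. The natural map
$\Omega^1_{X_0/\OK} \to \omega_{X_0/\OK} = \OO_{X_0} \omega$ shows that $\partial$
preserves $\OO_{X_0}$, and so $f' \in N$. For $g \in \La$ it follows by~\eqref{OmegaD}
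that $\Omega(f \wedge g)$ restricts to
\[ f' \otimes g + g \otimes f' - n \textstyle\sum_i g\beta_i \otimes s_i \in N \otimes N. \]
The cokernel of $\La/\OK f \to N$ injects into $H^1(X_0,\OO)$, so is torsion-free.
Therefore the image of $\Omega(f \wedge g)$ in $(V/Kf)^{\otimes 2}$ lies in
$(\La/\OK f)^{\otimes 2}$.

Since $k$ is infinite and $\La$ generates $\LL$, there is a basis for $\La$ consisting of
good elements. Let $f$ and $g$ be two of them. Then $f + cg$ is good for some $c$ in each
of infinitely many residue classes, and $(f+cg) \wedge g = f \wedge g$. So the quadratic
form $\Psi \in \Sym^2 V$ defined by $\Omega(f \wedge g)$ is integral modulo each of these
$f+cg$. If $\varpi^a \Psi$ were a primitive element of $\Sym^2 \La$ for some $a > 0$, then
its reduction would have infinitely many non-proportional linear factors. Hence
$\Psi \in \Sym^2 \La$, and the symmetric tensor $2\Omega(f \wedge g)$ is integral.
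\end{Proof}

\begin{Lemma}
\label{lem:nondeg}
Let $\Phi$ be a model over $\C$, and $0 \not= f \in V$.
\begin{enumerate}
\item If $W \subset V$ is a subspace containing $f$ with $2 \le \dim W < n$, then
$\Omega(f \wedge g) \notin W \otimes V$ for some $g \in W$.
\item The space of $g \in V$ with $\Omega(f \wedge g) \in f \otimes V + V \otimes f$ has
dimension at most $2$.
\end{enumerate}
\end{Lemma}

\begin{Proof}
(i) Suppose first that $W$ has a base point $P$, of multiplicity $a \ge 1$. Choose
$g \in W$ so that $f$ and $g$ span a pencil with the same multiplicity at $P$. Then
$f \wedge g$ vanishes to order exactly $a$ along $\{P\} \times C$. By~\eqref{Omega},
$\Omega(f \wedge g)$ vanishes to order exactly $a-1$, and so is not in $W \otimes V$.

Otherwise choose $g \in W$ having no zero in common with $f$. Changing the basis of this
pencil only rescales $f \wedge g$, so we may assume that $f$ has distinct zeros $P_a$. Let
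$\xi$ be a non-zero linear form on $V$ vanishing on $W$. Since $\xi(f) = 0$ we can write
$\xi(s) = \sum_a c_a s_a/f'_a$ with $c_a \in \C$. We apply $\xi$ to the first factor of
$\Omega(f \wedge g)$ and evaluate at $P_b$. By~\eqref{OmegaD} and $\xi(g) = 0$, the result
is $g_b(\sum_a c_a - n c_b)$. If $\Omega(f \wedge g) \in W \otimes V$ then this is zero for
all $b$, and so the $c_b$ are all equal. The residue theorem for $s\omega/f$ then gives
$\xi = 0$, a contradiction.

(ii) Let $g$ belong to this space, and suppose $g/f$ has a pole of order $d$ at $P$. Let
$a = \ord_P f$. We take local coordinates $s,t$ at $(P,P)$ with
$\partial_1 = \partial/\partial s$ and $\partial_2 = \partial/\partial t$. The lowest
degree part of $f \wedge g$ is a non-zero multiple of $(st)^{a-d}(s^d - t^d)$.
By~\eqref{Omega}, the part of $\Omega(f \wedge g)$ of degree one less is congruent modulo
$(s^a,t^a)$ to the same multiple of
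\[ (st)^{a-d} \left( a(s^{d-1} + t^{d-1}) - n \frac{s^d - t^d}{s-t} \right). \]
By hypothesis $\Omega(f \wedge g) \in (s^a,t^a)$. None of the monomials displayed lies in
this ideal, so the expression is zero. This forces $(d,a) = (1,n/2)$ or $(2,n)$. Since
$f$ has only $n$ zeros, the poles of $g/f$ are bounded by an effective divisor of degree
at most $2$ that depends only on $f$. The result follows by Riemann--Roch.
\end{Proof}

\begin{Lemma}
\label{lem:size}
In the notation of Section~\ref{sec:inf}, if $\tau_2 \ge \sqrt3/2$ then
$\|\Omega(F)\| \ll n^3 H \|F\|$ for all $F \in \wedge^2 V$.
\end{Lemma}

\begin{Proof}
Since $\Omega$ is linear in $\partial$ we may assume $\omega = du/u$, so that $H=1$.
Write $F = \sum F_{ij} \, \eps_i \otimes \eps_j$, where $F_{ij} = -F_{ji}$ depends only on
$i$ and $j$ mod $n$, and suppose $|F_{ij}| \le 1$. It is enough to show that the
coefficient of each $\theta_r \otimes \theta_s$ in $\Omega(F)$ is $O(n^2)$. We choose the
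indices so that $d = r-s$ satisfies $0 \le d < n$. By the product formula for
$\vartheta$, on $|q| < |u| < 1$ we have
$\zeta = -\frac12 - \sum_{a \not= 0} u^a/(1-q^a)$. So by~\eqref{Omega} the coefficient of
$\eps_r \otimes \eps_s$ is
\[ \Big( d + \frac{n}{2} \Big) F_{rs}
+ n \sum_{a \not= 0} F_{r-a,s+a} \frac{q^{a(a-d)/n}}{1-q^a}. \]
The terms with $a<0$ are $O(|q|^{|a|})$, and those with $a \ge \max(1,d)$ are
$O(|q|^{(a-d)^2/n})$. Together they contribute $O(\sqrt{n})$ to the sum. The substitution
$a \mapsto d-a$ shows that $\sum_{0<a<d} F_{r-a,s+a} \, q^{a(a-d)/n} = 0$. So in the range
$0<a<d$ we may replace $1/(1-q^a)$ by $q^a/(1-q^a)$. Each of these terms is then $O(1)$,
since $a + a(a-d)/n \ge 0$.
\end{Proof}

\subsection{Successive minima}
Let $\Phi$ be a minimal model over $\Q$, and now let $\La$ be the $\Z$-span of the $x_i$.
By its uniqueness, the inner product of Section~\ref{sec:inf} is real on $V \otimes \R$.
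So $\La$ is a Euclidean lattice of covolume one. Let $s_1 \le \ldots \le s_n$ be its
successive minima. We use Minkowski's inequality $1 \le \prod s_i \le n^{n/2}$, and the
transference inequality \cite{Ban}, which says that a lattice $M$ of rank $r$ and its
dual $M^\vee$ satisfy $1 \le s_1(M) s_r(M^\vee) \le r$.

We take $\tau$ in the usual fundamental domain and put $m_\infty = -\log|q|$. Then
$|\eta| < 1$, so by~\eqref{H} we have $H \ge 1$. Moreover
\begin{equation}
\label{minf}
12 \log H = \log|\Delta_E| + m_\infty + O(1), \qquad m_\infty = \log^+|j_E| + O(1).
\end{equation}

\begin{Proposition}
\label{prop:gaps}
We have $s_2 \ll (n^4H)^2 s_1$, and $s_{i+1} \ll n^4 H s_i$ for $2 \le i < n$.
\end{Proposition}

\begin{Proof}
Choose $f_1, \ldots, f_n \in \La$ so that $f_{i+1}$ is a shortest vector outside the span
$W_i$ of $f_1, \ldots, f_i$. Then $\|f_i\| = s_i$. By Lemmas~\ref{lem:integral}
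and~\ref{lem:size}, the tensor $U_j = 2\Omega(f_1 \wedge f_j)$ belongs to
$\La \otimes \La$, and $\|U_j\| \ll n^3 H s_1 s_j$.

Let $2 \le i < n$. By Lemma~\ref{lem:nondeg}(i) we have $U_j \notin W_i \otimes V$ for some
$j \le i$. There are $n$ independent vectors in $\La^\vee$ of norm at most $n/s_1$.
Applying a suitable one to the second factor of $U_j$ gives a vector in $\La$ outside
$W_i$. Hence $s_{i+1} \le n \|U_j\|/s_1 \ll n^4 H s_i$.

Next suppose $n \ge 3$, and give $M = \La/\Z f_1$ the quotient norm. Lifting a shortest
vector shows that $s_1(M)^2 \ge s_2^2 - \frac14 s_1^2 \ge \frac34 s_2^2$. By
Lemma~\ref{lem:nondeg}(ii), one of $U_2$ and $U_3$ has non-zero image in $M \otimes M$. By
the argument of the last paragraph this image has norm at least $s_1(M)^2/n$. Therefore
$s_2^2 \ll n^4 H s_1 s_3 \ll (n^4H)^2 s_1 s_2$.

Finally suppose $n=2$. Then $Z^2$ is a binary quartic in $x_1,x_2$ with distinct roots. It
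has integer coefficients, since at each prime $Z$ is a regular section of $\LL^2$ and
$X_0 \to \PP^1_{\Z_p}$ is surjective. The square of the Wronskian $W$ of $\theta_0,\theta_1$
is invariant under $\theta_1 \mapsto -\theta_1$ and $\theta_0 \leftrightarrow \theta_1$. So
$W^2 = a(\theta_0^4 + \theta_1^4) + b \theta_0^2 \theta_1^2$, with $a$ and $b$ holomorphic in
$\tau$. We have $\theta_0 = 1 + O(q)$ and $\theta_1 = -q^{1/4}(u + u^{-1} + O(q^2))$.
Evaluating at $u = \ii$ and $u=1$ shows that $a \sim -4q^{1/2}$ and $b \to 1$ as $q \to 0$.
Thus the coefficients of $Z^2$ in any orthonormal basis are $O(H^2)$. Now $f_1,f_2$ is a
basis for $\La$, so there is an orthonormal basis $e_1,e_2$ with $f_1 = s_1e_1$ and
$f_2 \in s_1^{-1}e_2 + \R e_1$. The coefficients of $f_2^4$ and $f_1f_2^3$ in $Z^2$ are
integers, not both zero. So either $s_1^{-4} \ll H^2$ or $s_1^{-2} \ll H^2$. In both cases
$s_2/s_1 \ll s_1^{-2} \ll H^2$.
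\end{Proof}

\subsection{Uniform bounds}
Following \cite{CFS}, we say that $\Phi$ is {\em reduced} if the basis $x_1, \ldots, x_n$, or
its dual basis, is LLL-reduced for the reduction covariant. This can always be arranged
by a change of coordinates in ${\rm GL}_n(\Z)$. So by Remark~\ref{rem:exist} every
everywhere locally soluble $n$-covering over $\Q$ has a minimal and reduced model.

\begin{Theorem}
\label{thm:uniform}
There is an absolute constant $c$ with the following property. Let $\Phi$ be a minimal and
reduced model of degree $n \ge 2$ over $\Q$, with Jacobian $E$, and put
\[ B = \frac{n^2+2}{24n} \log^+|j_E| + c \, n \log n. \]
Then for all $P \in C(\Q)$ we have
\[ -\frac{n}{12} \log|\Delta_E| - B \le h(P) - \frac{1}{2n} \hhat(\pi P) - T(P) \le B. \]
\end{Theorem}

\begin{Proof}
By Proposition~\ref{prop:gaps} there exists $N \ge 1$, with $N \ll n^4H$, such that
$s_2 \le N^2 s_1$ and $s_{i+1} \le N s_i$ for $i \ge 2$. Comparing each $s_i$ with $s_n$, and
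then with $s_1$, gives
\[ s_n^n \le N^{(n^2-n+2)/2} \textstyle\prod s_i, \qquad
\prod s_i \le N^{(n^2+n-2)/2} s_1^n. \]
Let $\kappa'_n = (n^2+n-2)/(24n)$. By Minkowski's inequality and~\eqref{minf},
\begin{align*}
\log s_n &\le \kappa_n (\log|\Delta_E| + m_\infty) + O(n \log n), \\
\log s_1 &\ge -\kappa'_n (\log|\Delta_E| + m_\infty) - O(n \log n).
\end{align*}

The vectors in an LLL-reduced basis for a lattice $M$ of rank $n$ have norm at most
$2^{n/2} s_n(M)$, and their Gram--Schmidt vectors have norm at least $2^{-n/2} s_1(M)$; see
\cite[Section 1]{LLL}. The Gram--Schmidt matrix is unipotent with off-diagonal entries of
size at most $\frac12$, so its inverse has entries of size at most $(\frac32)^n$. Hence the
dual basis vectors have norm at most $e^{O(n)}/s_1(M)$. We apply this to $\La$ or
$\La^\vee$, and use transference. In either case $\|x_i\| \le e^{O(n)} s_n$, and the dual
basis satisfies $\|x_i^\vee\| \le e^{O(n)}/s_1$. Therefore
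\[ \log s_1 - O(n) \le h(P) - h^*(P) \le \log s_n + O(n). \]

By Theorem~\ref{thm:identity} and Lemma~\ref{lem:Theta}(ii), the quantity
\[ h^*(P) - \tfrac{1}{2n}\hhat(\pi P) - T(P) + \kappa_n \log|\Delta_E| \]
lies between $\frac{n-3}{24n} m_\infty - O(1)$ and $\frac{1}{24} m_\infty + O(\log n)$. We add
these estimates. The theorem follows from~\eqref{minf} and the identities
\[ \kappa_n + \frac{1}{24} = \frac{n^2+2}{24n}, \qquad
\kappa_n + \kappa'_n = \frac{n}{12}, \qquad
\kappa'_n - \frac{n-3}{24n} = \frac{n^2+1}{24n}. \]
\end{Proof}

Combining Theorem~\ref{thm:uniform} with~\eqref{T} gives~\eqref{global}.

\begin{Remark}
No negative multiple of $\log|\Delta_E|$ can be added to the upper bound in
Theorem~\ref{thm:uniform}. Indeed for any $E$ take $C=E$, $\LL = \OO(n \cdot 0)$ at every
prime, and $P=0$. Then $T(P) = \hhat(\pi P) = 0$ and $h(P) \ge 0$. Now let $E$ run over the
quadratic twists of a fixed curve.
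\end{Remark}

\section{Examples}
\label{sec:examples}

We compare our formulae with two of the calculations in \cite[Section 5]{FS}.

\begin{Example}
The curve $y^2 + y = x^3 - 41079x - 2440008$ has Kodaira symbol ${\rm I}_4$ at $p=7$. The
minimal ternary cubic given in \cite{FS} is
\[ 12x^2y - 9x^2z + 9xy^2 - 12xyz + 7y^3 + 10y^2z - 17yz^2 - 6z^3. \]
It is congruent mod $7$ to $(y+z)(2x+3z)(y-x+5z)$. So $\LL$ has degrees $1,1,1,0$ on the
four components. The four choices of $\Gamma_0$ give the following weights for $A_3$.
\[ \begin{array}{c|cccc}
\mu & w_1+w_2 & w_1+w_3 & w_2+w_3 & w_1+w_2+w_3 \\ \hline
|\mu|^2 & 11/4 & 2 & 11/4 & 5 \\
\min |\mu - D|^2 & 3/4 & 0 & 3/4 & 1 \\
\alpha & 1 & 1 & 1 & 2
\end{array} \]
The last row agrees with the multiset $A_7 = \{1,1,1,2\}$ found in \cite{FS} by a recursive
algorithm.
\end{Example}

\begin{Example}
Let $E$ be the curve $y^2 = x^3 + 7823$. Minimal models of degrees $n=2,3,4$ are given in
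\cite{FS}, with points $P_n$ above a generator of canonical height $77.61777\ldots$. Each
bad prime has Kodaira symbol II, so $T=0$. We have $|\Delta_E| = 432 \cdot 7823^2$,
$\tau = e^{2\pi \ii/3}$ and $|\eta| = 0.80057\ldots$. Theorem~\ref{thm:identity} and
Lemma~\ref{lem:Theta}(i) give
\begin{align*}
h^*(P_2) &= 17.66 \pm 0.09, \\
h^*(P_3) &= 10.630 \pm 0.014, \\
h^*(P_4) &= 6.634 \pm 0.003.
\end{align*}
These intervals do not use the equations of the coverings. As a check, evaluating the
reduction covariants of the quartic and cubic at the points in \cite{FS} gives
$h^*(P_2) \approx 17.64$ and $h^*(P_3) \approx 10.63$. For $n=4$ the point is confined to the
ellipsoidal shell $758 \le \|{\bf x}\| \le 763$. The region obtained in \cite{FS} is
$265 \le \max |x_i| \le 1570$.
\end{Example}

\end{document}
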